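\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist[itemize]{noitemsep,label=$-$}
\setlist[enumerate]{noitemsep,label=\itshape(\arabic*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\prop}{\mathrm{PROP}}
\newcommand{\props}{\mathrm{PROP}_{\mathrm{sub}}}
\newcommand{\ndisc}{\mathrm{ndisc}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline P}
\newcommand{\hi}{\overline P}

\title{Proportional Group Fair Divisions and One-Sided Discrepancy without Additivity}
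\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $k$ groups with $n$ agents in total. For additive valuations, \citet{SSCK} showed that the worst-case shortfall of an agent from her $1/k$-share is $\tilde\Theta(\sqrt{n/k})$ goods. We drop additivity and, for almost the whole range of parameters, the logarithms. For all monotone subadditive valuations we prove the bound $O(\sqrt{n/k}+\min\{n/k,\ln^2p\})$, where $p$ is the largest prime factor of $k$. So the answer is $\Theta(\sqrt{n/k})$ whenever $n\ge k\ln^4k$, whenever $n=O(k)$, and for all $n$ if $k$ is a power of two.

In place of partial coloring, the proof uses the index of a family of Dirac-type operators.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Fair division}
A finite set $G$ of indivisible goods is to be split among $k\ge2$ groups of $n_1\ge\ldots\ge n_k\ge1$ agents, $n$ in total. All members of a group enjoy the same bundle, but each agent $a$ judges it by her own valuation $\mu_a\colon2^G\to\R_{\ge0}$. Valuations are always monotone. A valuation is \emph{subadditive} if $\mu_a(S\cup T)\le\mu_a(S)+\mu_a(T)$ for all $S,T$. This class contains the additive and the submodular valuations. It is a natural domain for proportionality, since it guarantees that every partition into $k$ parts has a part worth at least $\mu_a(G)/k$.

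\begin{definition}\label{def:prop}
A partition $G=B_1\sqcup\ldots\sqcup B_k$ is $\prop$-$c$ if every agent $a$ of every group $i$ has a set $S\subseteq G\setminus B_i$ of at most $c$ goods with
\[
\mu_a(B_i\cup S)\ge\mu_a(G)/k .
\]
We write $\prop(n_1,\ldots,n_k)$ for the least $c$ that can always be achieved for additive valuations, and $\props(n_1,\ldots,n_k)$ for the least $c$ that can always be achieved for subadditive ones.
\end{definition}

By subadditivity, this condition implies the other common form, $\mu_a(B_i)\ge\mu_a(G)/k-\mu_a(S)$. \citet{MM} proved that $\prop(n_1,\ldots,n_k)=O(\sqrt{n_1})$. It then turned out that the average group size is what matters.

\begin{theorem}[\citealp{SSCK}]\label{thm:old}
We have
\[
\Omega\left(\sqrt{\frac nk}\right)=\prop(n_1,\ldots,n_k)=O\left(\sqrt{\frac nk\left(\ln^{3/2}\frac{n_1k}{n}+1\right)}\right).
\]
\end{theorem}

The proof of this upper bound depends on additivity throughout. Our main result needs only subadditivity, and replaces the logarithmic factor by an additive term.

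\begin{theorem}\label{thm:main}
Let $p$ be the largest prime factor of $k$. Then
\[
\Omega\left(\sqrt{\frac nk}\right)=\props(n_1,\ldots,n_k)=O\left(\sqrt{\frac nk}+\min\left\{\frac nk,\ \ln^2p\right\}\right).
\]
The upper bound holds for all monotone valuations if $\mu_a(G)/k$ in Definition~\ref{def:prop} is replaced by the min-max share $\min_{P_1\sqcup\ldots\sqcup P_k=G}\max_l\mu_a(P_l)$.
\end{theorem}

The min-max share is due to \citet{BL}. For a subadditive valuation it is at least $\mu_a(G)/k$. The lower bound in Theorem~\ref{thm:main} is that of Theorem~\ref{thm:old}, so only the upper bound is new.

The two bounds match up to an absolute constant if $n\ge k\ln^4p$. They also match if $n/k$ or $p$ is bounded. We do not settle the remaining range $1\ll n/k\ll\ln^4p$. There the gap is a factor $O(\ln p)$ at most, and for additive valuations Theorem~\ref{thm:old} can give the smaller bound. Our proofs do not give an efficient algorithm.

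\paragraph{Our contributions}
\begin{itemize}
\item We determine $\props$ up to a constant factor outside a polylogarithmic range of average group sizes;
\item We reduce the problem to a prime number of groups, one of which has priority;
\item We develop a rounding method for non-additive one-sided constraints, based on a quantitative Borsuk--Ulam theorem.
\end{itemize}

\subsection{Discrepancy}
\citet{SSCK} derive Theorem~\ref{thm:old} from a bound on the one-sided discrepancy of $k$ matrices. We need a version of this notion for set functions.

Call $v\colon2^G\to\R$ a \emph{unit function} if $0\le v(S\cup\{g\})-v(S)\le1$ for all $S$ and $g$. The value $v(\varnothing)$ is arbitrary. Put
\[
v^{(k)}(S)=\min_{P_1\sqcup\ldots\sqcup P_k=S}\ \sum_{l=1}^kv(P_l).
\]
Here and below, parts may be empty.

\begin{definition}[Non-additive one-sided discrepancy]
Suppose that each agent $a$ has a unit function $v_a$. In a partition $B_1,\ldots,B_k$ of $G$, the \emph{loss} of an agent $a$ of group $i$ is $v_a^{(k)}(G)/k-v_a(B_i)$. Let $\ndisc^k_>(n_1,\ldots,n_k)$ be the least $c$ such that every instance has a partition with all losses at most $c$.
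\end{definition}

If all $v_a$ are additive, then $v_a^{(k)}=v_a$ and we recover the matrix notion. We show in Section~\ref{sec:unit} that Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:disc}
We have $\ndisc^k_>(n_1,\ldots,n_k)=O\bigl(\sqrt{n/k}+\min\{n/k,\ln^2p\}\bigr)$.
\end{theorem}

\paragraph{Our techniques.}
Topological arguments need a symmetry. The usual one permutes the bundles and leads to a consensus division, whose error can be $\Omega(\sqrt n)$ \citep{MM}. For a prime number $q$ of groups we use a different symmetry. We allocate the goods on each of $q$ \emph{days}, so that every group holds every good on one day. Over all days, an agent sees a partition of $G$. If she values all her days equally, then she gets her share on each of them. The symmetry shifts the days.

The Borsuk--Ulam theorem equalizes the days for fractional schedules, but rounding these at random costs a logarithmic factor. To avoid it, we make the random variables the coordinates of a Dirac-type operator, and add a potential that grows steeply when an agent's days are unequal. An index computation gives a function in the kernel. Its squared modulus is a probability density under which the potential is small. Fractional gifts keep the potential regular enough for this estimate, and their cost is spread evenly over the groups.

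For composite $k$, the largest groups first divide all goods among themselves. They then act as a single group with priority, and give most of the goods back to the others.

\paragraph{Organization.} Section~\ref{sec:prime} states our two results for a prime number of groups. They are proved in Sections~\ref{sec:exact} and~\ref{sec:trade}. Section~\ref{sec:upper} deduces Theorem~\ref{thm:disc} from their statements.

\subsection{A prime number of groups}\label{sec:prime}
In both theorems $q$ is a prime, and there are $q$ groups with $N$ agents in total, each with a unit function.

\begin{theorem}\label{thm:exact}
There is a partition in which the losses are at most $0$ in the first group and at most $8N/q$ in the others.
\end{theorem}

A small concession by the first group buys a large saving for the rest.

\begin{theorem}\label{thm:trade}
For every $c\ge\ln^2(2q)$ there is a partition in which the losses are $O(c)$ in the first group and $O\bigl(c+N/(qc)\bigr)$ in the others.
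\end{theorem}

\subsection{Related work}
\paragraph{Group fair division.}
The link with discrepancy was made by \citet{MS} and developed by \citet{CLS} and \citet{MM}. The idea of exploiting one-sided constraints through gifts comes from \citet{SSCK}. Their gifts are chosen greedily in advance, while ours vary with the schedule. Theorem~\ref{thm:main} cannot be obtained through envy-freeness, which may require removing $\Omega(\sqrt{n-k})$ goods \citep{D}.

\paragraph{Discrepancy.}
The theorem of \citet{Spencer} and the recent solution of the Koml\'os problem \citep{GFL} concern additive functions. For $n$ Lipschitz set functions, \citet{HMMS} and \citet{DF} obtained discrepancy $O(\sqrt{n\log n})$ for two colors, and the latter obtained $O(\sqrt{n\log(nk)})$ for a prime power number $k$ of colors. Through Lemma~\ref{lem:dist} below, this gives $\props=O(\sqrt{n\log n})$ for such $k$. We borrow from these papers the use of a Borsuk--Ulam theorem on multilinear extensions, and from \citet{HMMS} the use of the distance to a family of acceptable sets. Splitting along a factorization of $k$ goes back to \citet{Alon}, and recursion with geometrically decaying errors to \citet{DS}.

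\paragraph{Index theory.}
Our operator is a deformed de Rham operator in the sense of \citet{Witten}. Adding a steep Clifford-valued potential is modeled on the proof of Gromov's cube inequality by \citet{WXY}. The use of $K$-theory for theorems of Borsuk--Ulam type is classical, see \citet{Vick}.

\subsection{Notation}
The letter $C$ denotes absolute constants that may change from line to line, and all implied constants are absolute. We put $\clip(u)=\min\{1,\max\{0,u\}\}$. The Euclidean norm is $|\cdot|$ and the $L^2$ norm is $\|\cdot\|$. For matrices, absolute values and inequalities are entrywise, and $\|\cdot\|_1$ is the sum of the absolute values of the entries.

The multilinear extension of $v_a$ is $V_a\colon[0,1]^G\to\R$. Thus $V_a(y)$ is the expected value of a set that contains each $g$ independently with probability $y_g$. Its partial derivatives lie in $[0,1]$.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
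We begin with tools that are used for both theorems.

\subsection{From valuations to unit functions}\label{sec:unit}
\begin{lemma}\label{lem:dist}
Let $\cF\subseteq2^G$ be closed under supersets, with $\varnothing\notin\cF$, and suppose that every partition of $G$ into $k$ parts has a part in $\cF$. Define
\[
v_\cF(S)=\begin{cases}\min\{|T|:S\setminus T\notin\cF\},&S\in\cF,\\ 1-\min\{|T|:S\cup T\in\cF\},&S\notin\cF.\end{cases}
\]
Then $v_\cF$ is a unit function and $v_\cF^{(k)}(G)>0$.
\end{lemma}
\begin{proof}
Each of the two expressions grows by $0$ or $1$ when a good is added to $S$. If the addition moves $S$ into $\cF$, the value goes from $0$ to $1$.

Suppose that a partition has $\sum_lv_\cF(P_l)\le0$. From each $P_l\in\cF$ remove $v_\cF(P_l)$ goods so that it leaves $\cF$. Distribute the removed goods among the other parts, giving at most $-v_\cF(P_l)$ of them to $P_l$. No part of the new partition lies in $\cF$, a contradiction.
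\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} via Theorem~\ref{thm:disc}]
Let $\cF_a$ consist of the sets that $a$ values at least at her min-max share. If $\varnothing\in\cF_a$, she is always satisfied and we put $v_a=0$. Otherwise put $v_a=v_{\cF_a}$. A loss of at most $c$ gives $v_a(B_i)>-c$, so fewer than $c+1$ goods complete $B_i$ to a set in $\cF_a$.
\end{proof}

\subsection{Schedules}
Until the end of Section~\ref{sec:trade}, there are $q$ groups, $A$ is the set of the $N$ agents, and $i(a)$ is the group of $a$. We assume that
\begin{equation}\label{eq:norm}
v_a^{(q)}(G)\ge0\qquad\text{for all }a\in A.
\end{equation}
A \emph{schedule} $Y$ assigns to every good $g$ a matrix $Y_g$ with entries in $[0,1]$. Its rows are the groups $i\in\{1,\ldots,q\}$ and its columns are the days $r\in\Z_q$. The value of day $r$ to agent $a$ is
\[
V_{a,r}(Y)=V_a\bigl((Y_g(i(a),r))_{g\in G}\bigr).
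\]

\begin{lemma}\label{lem:cover}
If row $i(a)$ of each $Y_g$ has sum at least $1-\delta_g$, where $\delta_g\ge0$, then $\sum_rV_{a,r}(Y)\ge-\sum_g\delta_g$.
\end{lemma}
\begin{proof}
Raise or lower entries so that these rows have sum exactly $1$. This increases $\sum_rV_{a,r}(Y)$ by at most $\sum_g\delta_g$. Now send each $g$ independently to day $r$ with probability $Y_g(i(a),r)$. The result is a partition of $G$ into $q$ parts. Apply \eqref{eq:norm} and take expectations.
\end{proof}

Our schedules depend on a point $x$ of the unit sphere $X\subset\mathbb C^{Nq}$. The group $\Z_q$ acts freely on $X$ through $\zeta=e^{2\pi\mathrm i/q}$. On arrays that have a day index it acts by the shift $(\sigma u)_r=u_{r+1}$. A map $f$ on $X$ is \emph{equivariant} if $f(\zeta x)=\sigma f(x)$. The \emph{gaps} of $q$ real numbers are the $q-1$ differences of consecutive terms in sorted order.

\begin{lemma}\label{lem:scores}
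There is a continuous equivariant map $z\colon X\to\R^{G\times\Z_q}$ such that, for every $x$, the tuples $(z_{g,r}(x))_r$, $g\in G$, together have fewer than $2Nq$ gaps smaller than $3$.
\end{lemma}
\begin{proof}
Take $z_{g,r}(x)=f_g(\zeta^rx)$, where the $f_g$ are real polynomials of degree less than $q$ on $\R^{2Nq}$. For fixed $x$, the linear map from the coefficients to $z(x)$ is onto, by interpolation. If $2Nq$ gaps vanish, then $z(x)$ lies in one of finitely many subspaces of codimension $2Nq>\dim X$. By parametric transversality, $z(X)$ misses all these subspaces for almost every choice of coefficients. The $2Nq$-th smallest gap, if it exists, is then a positive continuous function on the compact set $X$. It remains to rescale $z$.
\end{proof}

We fix such a map and call $z_{g,r}(x)$ the \emph{score} of day $r$ for the good $g$.

\subsection{Schedules without conflicts}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
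Subtract a constant from each $v_a$ so that equality holds in \eqref{eq:norm}. We construct a continuous equivariant family of schedules $Y(x)$.

For each good $g$, shorten to $1$ all gaps of its scores that exceed $1$, and translate the lowest score to $0$. This gives points $\rho_{g,r}$, $r\in\Z_q$. Write the largest of them as $q-1-b_g$. Then $0\le b_g\le q-1$ and $\sum_gb_g\le2Nq$. Moreover,
\begin{equation}\label{eq:dense}
\text{every closed interval of length $1$ inside $[-1,q-b_g]$ contains some $\rho_{g,r}$.}
\end{equation}

We charge the deficits $b_g$ evenly to the groups $2,\ldots,q$. Lay intervals of lengths $b_g$ end to end, starting at $0$, in a fixed order of the goods. Remove from each its initial segment of length $1/2$, and call the rest $I_g$; it is empty if $b_g\le1/2$. Label the cells $[t,t+1)$, $t\in\Z$, cyclically by $2,\ldots,q$. Let $\delta_{g,i}$ be the measure of the part of $I_g$ labeled $i$, so that $\delta_{g,1}=0$. We have $\delta_{g,i}\le1$ and $\sum_i\delta_{g,i}\ge b_g-1/2$.

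The nonempty intervals $I_g$ are at least $1/2$ apart, so at most two of them meet a given cell in positive measure. At most $4N$ cells in $[0,2Nq]$ have label $i$. Hence $\delta_{g,i}>0$ for at most $8N$ goods $g$.

Next, for each $g$, lay open intervals $O_{g,1},\ldots,O_{g,q}$ of lengths $1+\frac1{2q}-\delta_{g,i}$ end to end, starting at $-1$. They fit into $[-1,q-b_g]$. Put
\[
Y_g(i,r)=\clip\bigl(4q\cdot\operatorname{dist}(\rho_{g,r},\R\setminus O_{g,i})\bigr).
\]
This is continuous and equivariant in $x$. Each column of $Y_g$ has at most one nonzero entry. If $\delta_{g,i}=0$, then row $i$ has an entry equal to $1$, by \eqref{eq:dense}. So Lemma~\ref{lem:cover} shows that $\sum_rV_{a,r}(Y)$ is at least $0$ in the first group and at least $-8N$ in the others.

Let $H\subset\R^{A\times\Z_q}$ be the space of arrays with $\sum_ru_{a,r}=0$ for all $a$. Since $q$ is prime, $\Z_q$ acts freely on the unit sphere of $H$, whose dimension is less than $\dim X$. There is no equivariant map from a free $\Z_q$-sphere to one of smaller dimension \citep{Dold}. Hence the projection of $(V_{a,r}(Y(x)))_{a,r}$ to $H$ vanishes for some $x$. For this $x$, each $V_{a,r}(Y)$ is independent of $r$.

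Give $g$ to the group with $Y_g(i,0)>0$, or to any group if there is none. By monotonicity, $v_a(B_{i(a)})\ge V_{a,0}(Y)=\frac1q\sum_rV_{a,r}(Y)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:trade}}\label{sec:trade}
We first prove a quantitative Borsuk--Ulam theorem (Lemma~\ref{lem:index}). We then build random schedules, add gifts, and define the map to which that lemma is applied.

\subsection{The operator}\label{sec:op}
Each good $g$ will have a finite set $J_g$ of real variables $\theta_j$, with weights $w_j\ge1$. The shift $\sigma$ permutes $J_g$ and preserves the weights. Each agent $a$ has one more variable $\theta_a$, fixed by $\sigma$; it will stand for the common value of her days. Put $J_G=\bigsqcup_gJ_g$ and $J=J_G\sqcup A$, and write
\[
|\nabla_gf|^2=\sum_{j\in J_g}w_j^2(\partial_jf)^2 .
\]

Consider the Euclidean space $\R^{J_G}\oplus\R^{A\times\Z_q}$ with standard basis $e_j$, $e_{a,r}$, and put $e_a=q^{-1/2}\sum_re_{a,r}$. The vectors $e_j$, $j\in J$, are orthonormal, and their orthogonal complement is the space $H$ defined above. Let $\Sigma$ be the complexified exterior algebra of the whole space. For a real vector $u$, let $\epsilon(u)$ be exterior multiplication by $u$, and let
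\[
\Gamma(u)=\epsilon(u)+\epsilon(u)^*,\qquad\gamma(u)=\epsilon(u)-\epsilon(u)^*.
\]
These operators satisfy the Clifford relations
\[
\Gamma(u)^2=|u|^2=-\gamma(u)^2,\qquad\Gamma(u)\gamma(u')=-\gamma(u')\Gamma(u).
\]

Fix $R\ge1$ and put $W(t)=\operatorname{sign}(t)\max\{1,|t|-R\}$. Let $\mathcal D$ be the space of those $\psi\in L^2(\R^J;\Sigma)$ for which $\nabla\psi$ and $|\theta|\psi$ are square integrable. On $\mathcal D$ define
\[
D_j=\gamma(e_j)\partial_j+W(\theta_j)\Gamma(e_j),\qquad j\in J.
\]
A \emph{state} is a function $\psi\in\mathcal D$ with $\|\psi\|=1$. We write $\E_\psi$ and $\Pr_\psi$ for expectation and probability when $\theta$ has density $|\psi|^2$. The \emph{energy} of a state is
\[
\cE(\psi)=\sum_{j\in J_G}w_j^2\|D_j\psi\|^2 .
\]

Let $\psi_0(t)$ be the positive multiple of $\exp(-\int_0^tW)$ with $\int\psi_0^2=1$. A \emph{coin of bias} $b_j\in[0,1]$ is the function $\xi_j=\mathbf 1[\theta_j>s_j]$, where $s_j\in[-\infty,\infty]$ satisfies $\int_{s_j}^\infty\psi_0^2=b_j$. The next lemma says that in a state of low energy, coins behave much as if they were tossed independently.

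\begin{lemma}\label{lem:coin}
Let $\psi$ be a state and $\xi_j$ a coin of bias $b_j$.
\begin{enumerate}
\item If $f$ does not depend on $\theta_j$ and $|f|\le1$, then $\E_\psi[(\xi_j-b_j)f]\le2\sqrt{b_j}\,\|D_j\psi\|+\|D_j\psi\|^2$.
\item For $\eta>0$ we have $\Pr_\psi[s_j<\theta_j<s_j+\eta]\le C\eta\,(b_j+e^{-2R}+\|D_j\psi\|^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work on a line in direction $j$, and write $\psi=u_0+e_j\wedge u_1$ with $u_0,u_1$ free of $e_j$. Then
\[
\|D_j\psi\|^2=\|u_0'+Wu_0\|^2+\|-u_1'+Wu_1\|^2 .
\]
Since $W$ is nondecreasing and $|W|\ge1$ almost everywhere, integration by parts gives $\|-u'+Wu\|^2\ge\|u'\|^2+\|u\|^2$ for all $u$. The operator $\partial+W$ has the same nonzero singular values as its adjoint, and its kernel is spanned by $\psi_0$. Thus $u_0=\psi_0\alpha+u$, where $\alpha$ is constant on the line, $u\perp\psi_0$, and $\|u\|\le\|u'+Wu\|$. Put $\psi^\perp=\psi-\psi_0\alpha$. We claim that, on the line,
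\begin{equation}\label{eq:line}
\|\psi^\perp\|\le\|D_j\psi\|,\qquad\sup|\psi^\perp|\le C\|D_j\psi\|.
\end{equation}
The first bound is now clear. The Sobolev inequality gives the second for $u_1$. It also gives it for $u$ on $[-1,1]$, where $|W|\le1$. As we move away from $0$, the function $|u|^2$ grows at rate at most $2|u|\,|u'+Wu|$, so the bound holds everywhere.

For (1), expand $|\psi_0\alpha+\psi^\perp|^2$. The term $|\psi_0\alpha|^2$ contributes $0$. The other two terms are bounded using Cauchy--Schwarz, \eqref{eq:line} and $\int(\xi_j-b_j)^2\psi_0^2\le b_j$.

For (2), note that $\psi_0^2(t)\le e^2\int_t^{t+1}\psi_0^2$ if $|t|\le R$, and $\psi_0^2(t)\le2e^{-2R}$ otherwise. So $\psi_0^2(t)\le C(b_j+e^{-2R})$ for $t>s_j$. Combine this with \eqref{eq:line} and integrate over the lines.
\end{proof}

\begin{lemma}\label{lem:index}
Let $\varphi\colon X\times\R^J\to\R^{A\times\Z_q}$ be bounded and measurable, and assume the following.
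\begin{enumerate}
\item We have $\varphi(\zeta x,\sigma\theta)=\sigma\varphi(x,\theta)$. If $x_m\to x$, then $\varphi(x_m,\cdot)\to\varphi(x,\cdot)$ almost everywhere.
\item The map $\varphi$ is uniformly Lipschitz in each $\theta_a$, and $\theta_a\varphi_{a,r}\ge0$ when $|\theta_a|>R$.
\item For each $x$ and $g$ there is a bounded measurable map $\varphi^g\colon\R^J\to\R^{A\times\Z_q}$, uniformly Lipschitz in the variables of $J_g$, such that for all $a,r$ and almost all $\theta$,
\[
\sum_g(\varphi_{a,r}-\varphi^g_{a,r})^2\le\frac{1+\varphi_{a,r}^2}{100},\qquad
\Bigl(\sum_g|\nabla_g\varphi^g_{a,r}|^2\Bigr)^{1/2}\le\frac{1+\varphi_{a,r}^2}{10}.
\]
\end{enumerate}
Then there are $x\in X$ and a state $\psi$ with $\cE(\psi)\le Nq$ and $\E_\psi|\varphi(x,\cdot)|^2\le Nq$.
\end{lemma}
\begin{proof}
Let $h>0$ be small, and put
\[
D_{(g)}=\sum_{j\in J_g}w_jD_j,\qquad D=\sum_gD_{(g)}+h\sum_aD_a .
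\]
If $W(t)$ were replaced by $t$, the square of $D$ would be a harmonic oscillator plus a constant matrix. Since $W(t)-t$ is bounded, $D$ is self-adjoint on $\mathcal D$ and has compact resolvent. The $D_j$ anticommute, so $\|D\psi\|^2$ is the sum of the squared norms of its terms. In particular $\sum_g\|D_{(g)}\psi\|^2=\cE(\psi)\le\|D\psi\|^2$, and
\[
\ker D=\prod_{j\in J}\psi_0(\theta_j)\otimes\Lambda(H\otimes\mathbb C).
\]

We first show that $D+\Gamma(\varphi(x,\cdot))$ has a nonzero kernel for some $x$. We use two standard facts \citep[Section~2.7 and Appendix]{Atiyah}; see also \citet{AS}.
\begin{itemize}
\item A norm-continuous equivariant family of Fredholm operators over $X$ has an index in $K_{\Z_q}(X)=K(X/\Z_q)$. The index is homotopy invariant, vanishes for invertible families, and equals $[\ker]-[\operatorname{coker}]$ for constant families.
\item We have $K_{\Z_q}(X)=\Z[t]/(t^q-1,(1-t)^{Nq})$, where $t$ is the standard character.
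\end{itemize}
For $s\in[0,1]$, consider $D+s\Gamma(\varphi(x,\cdot))$ as a Fredholm operator from the even forms in $\mathcal D$ to the odd forms in $L^2$. By (1), this family is equivariant for the action of $\sigma$ on $\theta$ and $\Sigma$. The multiplication operators are strongly continuous in $x$, and $\mathcal D$ embeds compactly in $L^2$, so the family is norm-continuous. At $s=0$ its index is
\[
\sum_m(-1)^m[\Lambda^m(H\otimes\mathbb C)]=\prod_{l=1}^{q-1}(1-t^l)^N .
\]
If this class vanished, then substituting $t=\zeta$ would show that $(1-\zeta)^{Nq}$ divides $q^N$ in $\Z[\zeta]$. Taking norms, $q^{Nq}$ would divide $q^{N(q-1)}$, which is false. Hence some operator with $s=1$ is not invertible. By self-adjointness, there are $x$ and a state $\psi$ with $D\psi=-\Gamma(\varphi)\psi$.

Put $E=\|D\psi\|^2=\E_\psi|\varphi|^2$. Then
\begin{equation}\label{eq:E}
2E=-2\operatorname{Re}\langle D\psi,\Gamma(\varphi)\psi\rangle .
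\end{equation}
If a bounded map $f$ is uniformly Lipschitz in $\theta_j$, then integration by parts gives
\begin{equation}\label{eq:parts}
2\operatorname{Re}\langle D_j\psi,\Gamma(f)\psi\rangle=\langle\psi,\gamma(e_j)\Gamma(\partial_jf)\psi\rangle+2\,\E_\psi\bigl[W(\theta_j)\langle e_j,f\rangle\bigr].
\end{equation}
For $j=a$ and $f=\varphi$, the right side is bounded below independently of $h$, $x$ and $\psi$, by (2). So for small $h$ the terms $hD_a$ contribute at most $1$ to \eqref{eq:E}.

In the term with $D_{(g)}$, write $\varphi=(\varphi-\varphi^g)+\varphi^g$. By Cauchy--Schwarz and (3), the differences contribute at most
\[
2\sqrt E\,\Bigl(\E_\psi\sum_g|\varphi-\varphi^g|^2\Bigr)^{1/2}\le\frac{Nq+E}5 .
\]
To the maps $\varphi^g$ we apply \eqref{eq:parts}, whose last term now vanishes. Their total contribution is
\[
-\Bigl\langle\psi,\ \sum_{a,r}\gamma\Bigl(\sum_g\sum_{j\in J_g}w_j\,\partial_j\varphi^g_{a,r}\,e_j\Bigr)\Gamma(e_{a,r})\psi\Bigr\rangle
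\le\E_\psi\sum_{a,r}\Bigl(\sum_g|\nabla_g\varphi^g_{a,r}|^2\Bigr)^{1/2}\le\frac{Nq+E}{10}.
\]
Thus $2E\le\frac3{10}(Nq+E)+1$, and so $E\le Nq$.
\end{proof}

\subsection{Stable random schedules}
We need integral schedules that are well approximated by smooth ones. Fix an integer $L$, to be taken large in terms of $N$ and $q$. The \emph{levels} are $\ell=0,\ldots,L$.

\begin{lemma}\label{lem:stable}
One can choose the sets $J_g$ and the weights so that, for all large $R$, there are schedules $y,y^0,\ldots,y^L$ with the following properties.
\begin{enumerate}
\item The matrices $y_g,y_g^\ell$ depend only on $x$ and the variables of $J_g$. They are equivariant and continuous in the sense of Lemma~\ref{lem:index}(1).
\item Each $y_g$ is the $0$-$1$ matrix of a matching between groups and days. Each $y_g^\ell$ is a convex combination of such matrices.
\item Each $y_g^\ell$ is Lipschitz in $\theta$, and entrywise $|\nabla_gy_g^\ell|^2\le C4^\ell|y_g-y_g^\ell|$.
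\item For every $x$ and every state with $\cE(\psi)\le Nq$,
\[
\E_\psi\sum_g\|y_g-y_g^\ell\|_1\le C2^{-\ell/5}Nq,\qquad\Pr\nolimits_\psi[\text{some $y_g$ is not perfect}]\le C2^{-L/5}Nq .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $g$, and call the groups and the days \emph{vertices}. For a day $r$, let $d(r)$ be the distance from its score to the nearest score of another day. For a group $i$, let $d(i)$ be this distance for a day with the $i$-th smallest score. Give each vertex $u$ the mass $\chi(u)=\clip(3-d(u))$. The groups and the days have the same total mass $m_g$, and $\sum_gm_g\le4Nq$ by Lemma~\ref{lem:scores}.

Put $T_\ell=\lceil2^{\ell/5}\rceil$. We build a matching in rounds, in the manner of the nibble of \citet{Rodl}. The set $J_g$ indexes the coins used.
\begin{itemize}
\item In round $0$, each group $i$ has a coin of bias $\clip(2-d(i))$ and weight $1$. If it shows $0$, match $i$ to the day with the $i$-th smallest score. This day is unique, since then $d(i)>1$.
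\item In round $t=1,\ldots,2T_L$, each pair $(i,r)$ has a coin of weight $t^2$ and bias $\chi(i)\chi(r)/(4m_g)$, read as $0$ if $m_g=0$. A pair is \emph{isolated} if its coin shows $1$ and all other coins of this round that share a vertex with it show $0$. Add to the matching all isolated pairs whose two vertices are free.
\end{itemize}
Let $y_g$ be the final matching, and $U_t$ the number of free groups after round $t$.

To define $y_g^\ell$, put $T=T_\ell$ and $\eta=T^{-3}$, and let
\[
\tilde\xi_j=\sin^2\Bigl(\frac\pi2\clip\frac{\theta_j-s_j}\eta\Bigr).
\]
Let $y_g^\ell$ be the expected matching after round $2T$ when the coins are replaced by independent bits with means $\tilde\xi_j$. The biases are continuous in $x$ and the rules treat the days symmetrically. This gives (1) and (2).

Let $f$ be an entry of $y_g^\ell$. It is the mean of a $0$-$1$ random variable, so Bessel's inequality gives
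\[
\sum_j\tilde\xi_j(1-\tilde\xi_j)\bigl(\partial f/\partial\tilde\xi_j\bigr)^2\le f(1-f).
\]
We have $(\partial_j\tilde\xi_j)^2=\pi^2\eta^{-2}\tilde\xi_j(1-\tilde\xi_j)$, and the relevant weights are at most $4T^2$. Hence $|\nabla_gf|^2\le CT^{10}f(1-f)$. As $f(1-f)$ is at most the distance from $f$ to $\{0,1\}$, we get (3).

For (4), we first bound the effect of changing one coin. In its own round this affects at most three pairs, so afterwards the two sets of free vertices differ in at most six elements. A later isolated pair is treated differently only if it meets this symmetric difference. In that case one of its vertices leaves the symmetric difference, and at most one enters. The isolated pairs of a round are disjoint. Consequently $U_{2T}$ changes by at most $6$, and the matching after round $2T$ changes in at most $6(2T+1)$ pairs. It follows that
\begin{equation}\label{eq:approx}
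\|y_g-y_g^\ell\|_1\le U_{2T}+CT\cdot\#\{j\text{ in rounds }0,\ldots,2T:\ s_j<\theta_j<s_j+\eta\}.
\end{equation}
The biases in one round sum to at most $m_g$. Take $R$ with $e^{2R}\ge|J|$. By Lemma~\ref{lem:coin}(2), the last term of \eqref{eq:approx}, summed over $g$, has expectation at most $CT\eta\cdot TNq=CNq/T$.

It remains to bound $U_{2T}$. It is zero if $m_g=0$, so let $m_g>0$. Every vertex that is free after round $0$ has $d(u)<2$, and thus mass $1$. Fix the coins of rounds $0,\ldots,T$, and toss the later ones independently. In each round the biases at a vertex sum to at most $1/4$, so a pair of free vertices is isolated with probability at least $1/(8m_g)$. By Jensen's inequality, the expectations $u_t$ of $U_t$ satisfy $u_{t+1}\le u_t-u_t^2/(8m_g)$. Hence $u_{2T}\le8m_g/T$. Exposing the later coins one at a time, we obtain the pointwise inequality
\[
U_{2T}\le\frac{8m_g}T+6\sum_j(\xi_j-b_j)f_j .
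\]
Here $j$ runs over the coins of rounds $T+1,\ldots,2T$, and $f_j$ is a function of the earlier coins with $|f_j|\le1$. These coins have $w_j\ge T^2$. By Lemma~\ref{lem:coin}(1),
\[
\E_\psi U_{2T}\le\frac{8m_g}T+6\sum_j\Bigl(\frac{b_j}{T^2}+2T^2\|D_j\psi\|^2\Bigr)\le\frac CT\Bigl(m_g+\sum_{j\in J_g}w_j^2\|D_j\psi\|^2\Bigr).
\]
The sum over $g$ is at most $CNq/T$. This proves the first part of (4). For $\ell=L$ it also gives the second part, by Markov's inequality.
\end{proof}

\subsection{Gifting}
The next lemma creates room $\omega$ around a matching. The upper end of the room can be realized by a random allocation, with some slack. At the lower end the first group misses nothing, and every other group misses at most a $1/q$ share of the cost, up to a constant.

\begin{lemma}\label{lem:gift}
Let $y$ be the matrix of a matching, and $\omega$ a nonnegative matrix with column sums at most $10^{-4}$. There are matrices $0\le\lo\le\hi\le1$, continuous in $\omega$ and equivariant under permutations of the days, with the following properties.
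\begin{enumerate}
\item The matrix $\Delta=\hi-\lo$ satisfies $\Delta\ge\omega$, and $|P-y|\le3\Delta$ whenever $\lo\le P\le\hi$.
\item If $y$ is perfect, the first row of $\lo$ has sum $1$ and the others have sum at least $1-C\|\omega\|_1/q$.
\item If $y$ is perfect, there is a nonnegative matrix $Y$ with column sums $1$ such that entrywise $Y(1+Y)/2\ge\hi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega_i$ be the sum of the column of $\omega$ matched to group $i$, or $0$ if $i$ is unmatched. Define
\[
\pi_i=\frac{6\omega_i}{q-1}\quad(i\ge2),\qquad\kappa_i=2\omega_i+4\sum_{i'\ne i}\pi_{i'},\qquad\pi_1=\frac{3\kappa_1}{q-1}.
\]
This is not circular, since $\kappa_1$ does not involve $\pi_1$. We have $\sum_{i\ge2}\pi_i\le12\|\omega\|_1/q$ and $\kappa_1\le26\|\omega\|_1$. Hence $\sum_i\pi_i\le168\|\omega\|_1/q\le0.02$, and all $\kappa_i\le0.1$. Put
\[
\bigl(\lo(i,r),\hi(i,r)\bigr)=\begin{cases}(\pi_i,\ 2\pi_i+\omega(i,r)),&y(i,r)=0,\\(1-3\kappa_i,\ 1-2\kappa_i),&y(i,r)=1.\end{cases}
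\]
Property (1) is immediate. Now let $y$ be perfect. Row $i$ of $\lo$ has sum $1-3\kappa_i+(q-1)\pi_i$. This equals $1$ for $i=1$, and $1-12\sum_{i'\ne i}\pi_{i'}$ for $i\ge2$, which gives (2).

For (3), put $Y=2\hi$ on the entries with $y=0$. In the column matched to $i$ these entries sum to at most $\kappa_i$, so the remaining entry of $Y$ is at least $1-\kappa_i$. Finally, $u(1+u)/2\ge\max\{u/2,\,2u-1\}$ on $[0,1]$.
\end{proof}

\subsection{The potential}
Take $R$ as in Lemma~\ref{lem:stable}, and larger than all values $|v_a(S)|$. Let $K\ge1$ be a large absolute constant, and put
\[
\lambda=\ln(2q),\qquad\frac1{\eps_\ell}=10^6\Bigl(c\,2^{-\ell/10}+\frac{(\ell+\lambda)^2}\lambda\Bigr),\qquad c_\ell=\frac K{\eps_\ell}.
\]
Define thresholds by $\tau_0=2$ and $\tau_{\ell+1}=\tau_\ell+c_\ell+1$. Since $c\ge\lambda^2\ge1$, we have
\begin{equation}\label{eq:params}
\sum_\ell\eps_\ell\le10^{-5},\qquad\sum_\ell\eps_\ell2^{-\ell/5}\le\frac Cc,\qquad\tau_{\ell+1}\le CK\Bigl(c+\frac{\ell^3}\lambda\Bigr).
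\end{equation}

For each good, apply Lemma~\ref{lem:gift} to $y_g$ and
\[
\omega_g=4\sum_{\ell=0}^L\eps_\ell|y_g-y_g^\ell| ,
\]
whose column sums are at most $8\sum_\ell\eps_\ell$. This gives schedules $\lo\le\hi$ with $\Delta_g=\hi_g-\lo_g$. Define a continuous nondecreasing path of schedules $P(t)$, $|t|\le L+1$, by
\[
P(0)=\tfrac12(\lo+\hi),\qquad\dot P_g(t)=\eps_\ell\bigl(|y_g-y_g^\ell|+\Delta_g\bigr)\quad\text{for }\ell<|t|<\ell+1 .
\]
In each direction $P_g$ moves by at most $\omega_g/4+\Delta_g/4\le\Delta_g/2$, so it stays between $\lo_g$ and $\hi_g$. By Lemmas~\ref{lem:stable}(3) and~\ref{lem:gift}(1), for $\ell<|t|<\ell+1$ we have entrywise
\begin{equation}\label{eq:speed}
|P_g(t)-y_g^\ell|^2+4^{-\ell}|\nabla_gy_g^\ell|^2\le\frac C{\eps_\ell}\,\dot P_g(t).
\end{equation}

Fix an agent $a$ and a day $r$. For $0\le t\le L+1$ put
\[
F^+(t)=\theta_a-V_{a,r}(P(t)),\qquad F^-(t)=V_{a,r}(P(-t))-\theta_a ,
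\]
and define
\[
f_\ell^\pm=\int_\ell^{\ell+1}\clip\frac{F^\pm(t)-\tau_\ell}{c_\ell}\,dt,\qquad\varphi_{a,r}=\sum_{\ell=0}^L2^\ell(f_\ell^+-f_\ell^-).
\]
The functions $F^\pm$ are nonincreasing and $F^+(0)=-F^-(0)$. So at most one of them takes positive values, and only that sign contributes to $\varphi_{a,r}$.

The purpose of the integral is as follows. An agent who is sensitive to many goods gains value quickly along the path. She therefore spends little time near any threshold.

\begin{claim}\label{claim:phi}
If $K$ is large enough, then $\varphi$ satisfies the assumptions of Lemma~\ref{lem:index}.
\end{claim}
\begin{proof}
Assumptions (1) and (2) follow from the construction and the choice of $R$. For (3), let $f_\ell^{\pm,g}$ be defined like $f_\ell^\pm$, but with the matrix $P_g(\pm t)$ of the single good $g$ replaced by $y_g^\ell$. Define $\varphi^g$ from these as above. It depends on the variables of $J_g$ only through the matrices $y_g^\ell$, so it is uniformly Lipschitz in them.

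Fix $a,r,\ell$ and a sign, which we omit from $F$ and $f$. All matrices below are evaluated at the entry $(i(a),r)$. Let $\beta_g(t)\in[0,1]$ be the $g$-th partial derivative of $V_a$ at $P(\pm t)$. Then
\[
-F'(t)=\sum_g\beta_g(t)\dot P_g(\pm t).
\]
Replacing $P_g(\pm t)$ by any $u\in[0,1]$ changes $F(t)$ by $\beta_g(t)|P_g(\pm t)-u|\le1$. This can affect the integrand of $f_\ell$ only on the set
\[
Z=\{t\in(\ell,\ell+1):\ \tau_\ell-1\le F(t)\le\tau_\ell+c_\ell+1\}.
\]
Therefore
\[
|f_\ell-f_\ell^g|\le\frac1{c_\ell}\int_Z\beta_g\,|P_g(\pm t)-y_g^\ell|\,dt,\qquad|\nabla_gf_\ell^g|\le\frac1{c_\ell}\int_Z\beta_g\,|\nabla_gy_g^\ell|\,dt .
\]
By Cauchy--Schwarz, $\beta_g^2\le\beta_g$, \eqref{eq:speed} and the monotonicity of $F$,
\begin{equation}\label{eq:level}
\sum_g\bigl(|f_\ell-f_\ell^g|^2+4^{-\ell}|\nabla_gf_\ell^g|^2\bigr)\le\frac C{\eps_\ell c_\ell^2}\int_Z(-F')\le\frac{C(c_\ell+2)}{\eps_\ell c_\ell^2}\le\frac CK .
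\end{equation}

The left side of \eqref{eq:level} vanishes if $Z$ is empty. If $Z$ is nonempty and $\ell\ge1$, then $F\ge\tau_{\ell-1}+c_{\ell-1}$ on $[\ell-1,\ell]$. Thus $f_{\ell-1}=1$ and $|\varphi_{a,r}|\ge2^{\ell-1}$. So only levels with $4^\ell\le4(1+\varphi_{a,r}^2)$ contribute. Summing over them with the triangle inequality gives
\[
\Bigl(\sum_g(\varphi_{a,r}-\varphi^g_{a,r})^2\Bigr)^{1/2}\le\frac C{\sqrt K}\sqrt{1+\varphi_{a,r}^2},\qquad\Bigl(\sum_g|\nabla_g\varphi^g_{a,r}|^2\Bigr)^{1/2}\le\frac C{\sqrt K}\,(1+\varphi_{a,r}^2).
\]
Here $C$ does not depend on $K$, and the claim follows.
\end{proof}

\subsection{Rounding}
\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Let $\cF_a$ be the family of sets $S$ with $v_a(S)\ge v_a^{(q)}(G)/q$. Replace $v_a$ by $v_{\cF_a}$, or by $0$ if $\varnothing\in\cF_a$. Then \eqref{eq:norm} holds by Lemma~\ref{lem:dist}. If the new function has value at least $-s$ on a bundle, where $s\ge0$, then the original loss is at most $s+1$. Also, a negative value of the new function can always be raised by $1$ by adding a suitable good.

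Take $x$ and $\psi$ from Lemma~\ref{lem:index} and Claim~\ref{claim:phi}, with $L$ large. By Lemma~\ref{lem:stable}(4), \eqref{eq:params} and Markov's inequality, there is a point $\theta$ at which all $y_g$ are perfect and
\[
\sum_g\|\omega_g\|_1\le\frac{CNq}c,\qquad|\varphi|^2\le4Nq<4^L .
\]
Let $\ell_a$ be the least level such that $|\varphi_{a,r}|<2^{\ell_a}$ for all $r$. Then $\sum_a4^{\ell_a}\le N+4|\varphi|^2\le CNq$. On every day $f^\pm_{\ell_a}<1$, and hence
\[
V_{a,r}(\hi)\ge\theta_a-\tau_{\ell_a+1},\qquad V_{a,r}(\lo)\le\theta_a+\tau_{\ell_a+1}.
\]
Together with Lemmas~\ref{lem:cover} and~\ref{lem:gift}(2), this yields
\begin{equation}\label{eq:day}
V_{a,0}(\hi)\ge\frac1q\sum_rV_{a,r}(\lo)-2\tau_{\ell_a+1}\ge-\delta_{i(a)}-2\tau_{\ell_a+1},
\end{equation}
where $\delta_1=0$ and $\delta_i=CN/(qc)$ for $i\ge2$.

Give each good $g$ independently to group $i$ with probability $Y_g(i,0)$, where $Y_g$ comes from Lemma~\ref{lem:gift}(3). For a bit $\xi$ with mean $u$ and for $\beta\in[0,1]$, the inequality $e^s\le1+s+s^2$ on $[-1,1]$ gives
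\[
\E\,e^{-\beta\xi/2}\le\exp\Bigl(-\frac{\beta u}2+\frac{\beta^2u(1-u)}4\Bigr)\le\exp\Bigl(-\frac\beta2\cdot\frac{u(1+u)}2\Bigr).
\]
We apply this to the coordinates of $V_a$ one at a time, and get $\E\,e^{-v_a(B_{i(a)})/2}\le e^{-V_{a,0}(\hi)/2}$. So there is an outcome in which the numbers
\[
u_a=\max\bigl\{\ell_a,\ \tfrac12\bigl(V_{a,0}(\hi)-v_a(B_{i(a)})\bigr)\bigr\}
\]
satisfy $\sum_ae^{u_a}\le CNq$. By \eqref{eq:params} and \eqref{eq:day},
\[
v_a(B_{i(a)})\ge-\delta_{i(a)}-C(c+u_a^3/\lambda).
\]

If $u_a\le2\ln(q^2c)$, then $u_a^3/\lambda\le C(\lambda^2+\ln^3c)\le Cc$. Summing over all other agents, we have
\[
\sum u_a^3\le C\sum e^{u_a/2}\le\frac C{q^2c}\sum e^{u_a}\le\frac{CN}{qc}.
\]
Thus $v_a(B_{i(a)})\ge-\delta_{i(a)}-Cc-d_a$ for some integers $d_a\ge0$ with $\sum_ad_a\le CN/(qc)$.

Finally, each agent $a$ of the first group moves at most $d_a$ goods of her choice into $B_1$, which brings her value to at least $-Cc$. The value of any agent outside the first group drops by at most $\sum_ad_a$, so it remains at least $-C(c+N/(qc))$.
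\end{proof}

\section{Proof of Theorem~\ref{thm:disc}}\label{sec:upper}
If $v$ is a unit function, then so is $v^{(j)}$, and $(v^{(j)})^{(l)}=v^{(jl)}$. This lets us divide in stages. Form $l$ coalitions of $j$ groups each. Divide $G$ among the coalitions with losses at most $s$ for the functions $v_a^{(j)}$. Then let each coalition divide its part $S$ with losses at most $s'$. An agent with final bundle $B\subseteq S$ has
\begin{equation}\label{eq:compose}
v_a(B)\ge\frac{v_a^{(j)}(S)}j-s'\ge\frac{v_a^{(jl)}(G)}{jl}-\frac sj-s'.
\end{equation}
We first treat the case in which the agents are spread fairly evenly.

\begin{lemma}\label{lem:balanced}
Let $\nu\ge1$, and let $p$ be the largest prime factor of $k$. Suppose that the $k$ groups can be arranged in blocks of $p$ groups, with at most $p\nu$ agents in each block. Then there is a partition with all losses $O(\sqrt\nu+\min\{\nu,\ln^2p\})$.
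\end{lemma}
\begin{proof}
For a prime number $q$ of groups with at most $qu$ agents, apply Theorem~\ref{thm:exact}, or Theorem~\ref{thm:trade} with $c=\sqrt u+\ln^2(2q)$. The better of the two gives losses $O(\sqrt u+\min\{u,\ln^2q\})$.

Write $k=q_1\cdots q_m$ with primes $p=q_1\ge\ldots\ge q_m$, and put $j_t=q_1\cdots q_{t-1}$. Place the groups at the leaves of a tree in which a node of height $t$ has $q_t$ children, and the nodes of height $1$ are the blocks. A node of height $t$ contains at most $q_tj_t\nu$ agents. Divide the goods from the root down. By \eqref{eq:compose}, the total loss is at most
\[
C\bigl(\sqrt\nu+\min\{\nu,\ln^2p\}\bigr)+C\sum_{t\ge2}\frac{\sqrt{j_t\nu}+\ln^2q_t}{j_t}.
\]
For $t\ge2$ we have $q_t\le j_t$ and $j_t\ge2^{t-1}$, so the last sum is $O(\sqrt\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix $p$. Consider $k$ groups with at most $k\nu$ agents, where $\nu\ge1$ and no prime factor of $k$ exceeds $p$. Put $c=\sqrt\nu+\ln^2(2p)$. We prove by induction on $k$ that, for a large absolute constant $M$, there is a partition with losses at most $Mc$, and one with losses at most $M\nu$. This implies the theorem. For $k=1$ there is no loss.

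Let $q$ be the smallest prime factor of $k$, and put $j=k/q$. Call the $j$ largest groups \emph{heavy}. Every other group has at most $q\nu$ agents. We arrange these other groups in $q-1$ \emph{pools} of $j$ groups each. If $j>1$, we do it as follows. Let $p'\ge q$ be the largest prime factor of $j$. Deal the groups cyclically, in order of size, into $(k-j)/p'$ blocks of $p'$ groups. The total size of a block exceeds the average by at most the size of the largest group dealt. It is therefore at most
\[
\frac{k\nu p'}{k-j}+q\nu\le3p'\nu .
\]
Form the pools from whole blocks. Then Lemma~\ref{lem:balanced} applies to each pool, with $3\nu$ in place of $\nu$.

We allocate the goods in three steps.
\begin{enumerate}
\item By induction, divide all of $G$ into parts $T_1,\ldots,T_j$ among the heavy groups, using the functions $v_a^{(q)}$. Let $s$ bound the losses.
\item Divide $G$ again, into parts $S_1,\ldots,S_q$ among $q$ coalitions. The first coalition consists of all agents of the heavy groups, with the unit functions $S\mapsto v_a(S\cap T_{i(a)})$. The others are the pools, with the functions $v_a^{(j)}$. Let $\alpha$ bound the losses in the first coalition, and $\beta$ those in the pools.
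\item Give $S_1\cap T_i$ to the heavy group $i$. Divide the part of each pool by Lemma~\ref{lem:balanced}, or give it to the only group of the pool if $j=1$.
\end{enumerate}
An agent of the heavy group $i$ gets
\[
v_a(S_1\cap T_i)\ge\frac{v_a^{(q)}(T_i)}q-\alpha\ge\frac{v_a^{(k)}(G)}k-\frac sq-\alpha .
\]
By \eqref{eq:compose}, an agent in a pool loses at most $\beta/j+C\min\{c,\nu\}$.

The heavy groups have at most $j\cdot q\nu$ agents. For the first bound, induction gives $s=M(\sqrt{q\nu}+\ln^2(2p))\le M\sqrt q\,c$. Theorem~\ref{thm:trade} gives $\alpha=Cc$ and $\beta=C(c+j\nu/c)\le Cjc$. So the losses are at most $Mc/\sqrt2+Cc$ in the heavy groups and $Cc$ in the pools. Both are at most $Mc$ if $M$ is large.

For the second bound, induction gives $s=Mq\nu$. Theorem~\ref{thm:exact} gives $\alpha=0$ and $\beta=8j\nu$. So the losses are at most $M\nu$ in the heavy groups and $C\nu\le M\nu$ in the pools.
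\end{proof}

\end{document}
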